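\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\Mon}{\tilde{\mathcal{N}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\drive}[2]{\xrightarrow{(#1,#2)}}
\DeclareMathOperator{\Assoc}{Assoc}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Dev}{Dev}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title{Periods, Associators, and Local Lie Groupoids}
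\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fernandes and Michiels proved that the associators of a sufficiently small
(``shrunk'') local Lie groupoid are the monodromy elements of its Lie algebroid.
We determine the associators without any smallness assumption.

Three main results are proved. They concern a normal subgroupoid $\Per(G)$ of the
Weinstein groupoid $\G(A)$, which we attach to every local integration $G$ of a Lie
algebroid $A$. The first says that the associators of $G$ are exactly the arrows that
develop into $\Per(G)$. The second identifies the invertible part of the associative
completion of $G$ with $\G(A)/\Per(G)$. Both hold for every local Lie groupoid after a
restriction of the multiplication, which discards no arrows and is unnecessary under
the usual hypotheses. The third determines, for every Lie algebroid, integrable or
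not, which normal subgroupoids occur as $\Per(G)$.
\end{abstract}

\section*{Introduction}

In a local Lie groupoid, the value of a long product can depend on the way it is
bracketed. An arrow $g$ is an \emph{associator} if some word evaluates to $g$ for one
bracketing and to a unit for another. The purpose of this paper is to compute the set
$\Assoc(G)$ of associators. We first recall what is known, then state the results, and
end the introduction with an outline.

\subsection*{Associators and monodromy}

Mal'cev \cite{malcev} showed that the failure of higher associativity is the only
obstruction to embedding a local group in a group. Olver \cite{olver} constructed many
local Lie groups for which this obstruction is present. Fernandes and Michiels
\cite{FM,thesis} extended this theory to groupoids. They showed, under mild
hypotheses, that the associative completion $\AC(G)$ is smooth exactly when the
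associators are uniformly discrete. This parallels the theorem of Crainic and Fernandes
\cite{CF}, by which the Weinstein groupoid $\G(A)$ of a Lie algebroid is smooth exactly
when its monodromy groups $\Mon_x(A)\subset\G(\g_x)$ are uniformly discrete.

The main theorem of \cite{thesis} (Theorem 3 there, and \cite[Theorem 6.19]{FM})
explains the parallel. If $G$ is a \emph{shrunk} local integration of $A$, then its
isotropy $G_x$ embeds in $\G(\g_x)$, and
\begin{equation}\label{eq:old}
\Assoc_x(G)=\Mon_x(A)\cap G_x .
\end{equation}
It is also proved in \cite{FM} that $\AC(G)\cong\G(A)$ for shrunk $G$. Being shrunk is a
smallness condition. To achieve it one discards arrows, and this can change the
associators. Formula \eqref{eq:old} fails in general: a ladder-shaped local Lie group in
\cite[\S7.1]{thesis} has non-discrete associators, although Lie algebras have no
monodromy. Constructions based on $\AC(G)$, such as the holonomy groupoids of
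\cite{TZ}, allow local integrations that are not shrunk. This leaves the following
problem.
\begin{center}
\itshape What are the associators of an arbitrary local Lie groupoid, and what can they be?
\end{center}

\subsection*{Periods of a local Lie groupoid}

The algebroid $A$ acts on $G$ from both sides, through the right- and left-invariant
vector fields $\xi^R$ and $\xi^L$. We say that a path $\gamma$ in $G$ is \emph{driven}
by a pair of $A$-paths $(a,b)$ if $\dot\gamma=a^R+b^L$. If such a path runs from a unit
to $g$, we call $[a][b]^{-1}\in\G(A)$ a \emph{development} of $g$. The developments of
the units are the \emph{periods} of $G$. They form a normal subgroupoid
$\Per(G)\subset\G(A)$. When $G$ is right-regular with connected source fibers,
$\Per(G)$ is generated, as a normal subgroupoid, by the images of natural homomorphisms
$\pi_1(s^{-1}(x),1_x)\to\G(A)_x$ (Proposition \ref{prop:loops}).

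The axioms of a local Lie groupoid say almost nothing about the product of two large
arrows, so some products may be unrelated to $A$. We call $G$ \emph{tame} if it has no
such products (Definition \ref{def:tame}). Every local Lie groupoid becomes tame after a
restriction of the domain of multiplication, with all arrows kept. A 3-associative one
is already tame if it is strongly connected, or if it is bi-regular with products
connected to the axes. These are the hypotheses used in \cite{FM,thesis}.

\begin{maintheorem}\label{thm:assoc}
In any local Lie groupoid $G$, an arrow that has a development in $\Per(G)$ is an
associator. If $G$ is tame, there are no other associators. Equivalently, in the tame
case, $g$ is an associator if and only if it can be reached from a unit by a path
driven by two $A$-homotopic $A$-paths.
\end{maintheorem}

To compare this with \eqref{eq:old}, let $j:\G(\g_x)\to\G(A)_x$ be the natural map,
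whose kernel is $\Mon_x(A)$, and put
\[ \Mon_x(G)=j^{-1}(\Per_x(G))\supset\Mon_x(A). \]
Suppose that $G$ is tame and right-regular, and that $G_x$ is connected and identified
with a subset of $\G(\g_x)$ by integrating paths, as in \eqref{eq:old}. Then Theorem
\ref{thm:assoc} reads
\begin{equation}\label{eq:new}
\Assoc_x(G)=\Mon_x(G)\cap G_x .
\end{equation}
In particular, \eqref{eq:old} holds for such a $G$ whenever its source fibers are
1-connected, however large they are.

In general $\AC(G)$ is only a category. We write $\AC(G)^\times$ for its groupoid of
invertible elements.

\begin{maintheorem}\label{thm:ac}
For every tame local Lie groupoid $G$ there is a natural isomorphism of groupoids,
which is also a homeomorphism,
\[ \AC(G)^\times\cong\G(A)/\Per(G). \]
If $G$ is right-regular with connected source fibers, then $\AC(G)^\times=\AC(G)$.
\end{maintheorem}

The last theorem describes all possible values of the correction term $\Per(G)$. A
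\emph{central section} of $\G(A)$ is a smooth map $y\mapsto\sigma(y)\in\G(A)_y$, defined
on an open set $O\subset M$, such that $\sigma(y')[b]=[b]\sigma(y)$ for every $A$-path
$b$ over $O$ from $y$ to $y'$.

\begin{maintheorem}\label{thm:real}
Let $A$ be a Lie algebroid of rank at least $2$ over a connected manifold $M$. For a
normal subgroupoid $P\subset\G(A)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $P=\Per(G)$ for some local Lie groupoid $G$ integrating $A$;
\item $P=\Per(G)$ for some tame, 3-associative, strongly connected $G$ integrating $A$;
\item $P$ is generated, as a normal subgroupoid, by the images of countably many
central sections.
\end{enumerate}
In rank $1$ the same holds if one adds to (c) that some neighborhood of $M$ in $\G(A)$
meets $P$ only in $M$.
\end{maintheorem}

For example, if $A$ is transitive of rank at least $2$, the groups $\Mon_x(G)$ are
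exactly the countable central subgroups of $\G(\g_x)$ that contain the monodromy and
have normal image in $\G(A)_x$ (Corollary \ref{cor:trans}).

\subsection*{Outline}

Section \ref{sec:prelim} fixes notation and contains nothing new. Section
\ref{sec:dev} introduces developments and periods. For integrable $A$, development along
source fibers is the map used in the classification theorems of \cite{olver,FM}.

Sections \ref{sec:lower} and \ref{sec:upper} prove Theorems \ref{thm:assoc} and
\ref{thm:ac}. The subdivision argument in Proposition \ref{prop:phi} is the classical
monodromy principle; compare \cite{atkin} and \cite[Appendix A]{BG}. Lemma
\ref{lem:malcev} is a version of Mal'cev's rearrangement of words
\cite{malcev,DG,FM} that needs no assumption on the domain of multiplication. Section
\ref{sec:mono} computes the periods from the source fibers and compares the result with
\eqref{eq:old}.

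Section \ref{sec:class} proves Theorem \ref{thm:real} by a gluing construction, for
which the ladder of \cite{thesis} is the prototype. Lemma \ref{lem:lift} expresses the
\'etale nature of $\G(A)$, known in other forms from \cite{TsZ,villatoro}; we prove the
form that we need.

\section{Preliminaries}\label{sec:prelim}

In this section we recall the definitions of \cite{FM,thesis} and some facts from
\cite{CF}. All manifolds are second countable.

\subsection*{Local Lie groupoids}

A \emph{local Lie groupoid} $G$ over $M$ has source and target submersions
$s,t:G\to M$, units $1_x$, a multiplication and an inversion. The multiplication is a
submersion $\UU\to G$. Its domain is an open subset of $\{(g,h)\mid s(g)=t(h)\}$
containing the \emph{axes}, that is, the pairs in which one entry is a unit. The
inversion is defined on a neighborhood $\VV$ of $M$ whose composable pairs lie in $\UU$.
The groupoid axioms are imposed, except that associativity is only required near the
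triples in which two entries are units. The base and the fibers of $s$ and $t$ are
Hausdorff, but $G$ need not be. One \emph{restricts} $G$ by making $\UU$ and $\VV$
smaller.

We use associativity in the following form, locally uniformly in $g\in G$.
\begin{itemize}
\item[(LA)] A product of a fixed number of arrows, one close to $g$ and the others close
to units, is defined and independent of the bracketing.
\end{itemize}

The Lie algebroid is $A=\ker ds|_M$, with anchor $\rho=dt$. If $e_\eps$ is a curve in a
source fiber, leaving the unit with velocity $\xi\in A$, we put
\[ \xi^R(g)=\tfrac{d}{d\eps}\big|_0\,e_\eps g,\qquad
   \xi^L(g)=\tfrac{d}{d\eps}\big|_0\,g e_\eps^{-1}, \]
for $\xi\in A_{t(g)}$ and $\xi\in A_{s(g)}$ respectively. Along $M$ we have
$\xi^R+\xi^L=\rho(\xi)$. By (LA), the map $(e,e')\mapsto ege'^{-1}$ relates $(\xi^R,0)$
to $\xi^R$ and $(0,\xi^R)$ to $\xi^L$. Hence, for sections $\xi,\eta$, we have on all of
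$G$
\begin{equation}\label{eq:brackets}
[\xi^R,\eta^R]=[\xi,\eta]^R,\qquad[\xi^L,\eta^L]=[\xi,\eta]^L,\qquad[\xi^R,\eta^L]=0 .
\end{equation}

We call $G$ \emph{right-regular} if the $\xi^R$ span $\ker ds$ everywhere, and
\emph{bi-regular} if in addition the $\xi^L$ span $\ker dt$. Both hold near $M$. Let
$\UU_x=\{(g,h)\in\UU\mid s(g)=x\}$. Then $G$ is \emph{strongly connected} if it is
bi-regular and $M$, $\UU$, $\VV$, all $\UU_x$ and all fibers of $s$ and $t$ are
connected. It has \emph{products connected to the axes} if each pair in $\UU$ is joined
to the axes by a path in $\UU$ with one entry constant. It is \emph{3-associative} if
$(gh)k=g(hk)$ whenever both sides exist; this can always be arranged by restriction
\cite[Proposition 2.9]{FM}.

A \emph{word} is a tuple $(g_1,\dots,g_n)$ with $s(g_i)=t(g_{i+1})$. A
\emph{contraction} replaces an adjacent pair lying in $\UU$ by its product, and an
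\emph{expansion} is the reverse move. We write $w\Rightarrow w'$ if a sequence of
contractions leads from $w$ to $w'$. Thus $g$ is an associator if some word contracts
both to $(g)$ and to a unit. The \emph{associative completion} $\AC(G)$ is the space of
classes $\langle w\rangle$ of words modulo both moves, with the quotient topology. Its
product is juxtaposition.

\subsection*{$A$-paths}

Let $I=[0,1]$. An \emph{$A$-path} is a Lie algebroid morphism $TI\to A$. An
\emph{$A$-homotopy} is a morphism $TI^2\to A$ that restricts to zero paths on two
opposite sides. The classes $[a]$ of $A$-paths form the groupoid $\G(A)$, with the
quotient of the $C^1$-topology. Paths are reparameterized before they are concatenated.
A map from a manifold to $\G(A)$ is \emph{smooth} if it is locally represented by a
smooth family of $A$-paths. A \emph{normal subgroupoid} is a family of subgroups
$P_x\subset\G(A)_x$ that is stable under conjugation.

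Let $\G(\g_x)$ be the 1-connected Lie group of $\g_x=\ker\rho_x$, and let $\mathcal O$ be
the orbit of $x$. By \cite{CF} there is an exact sequence
\[ \pi_2(\mathcal O,x)\xrightarrow{\ \partial\ }\G(\g_x)\xrightarrow{\ j\ }\G(A)_x
   \longrightarrow\pi_1(\mathcal O,x)\longrightarrow1 . \]
The map $j$ sends the integral of a $\g_x$-path to its class as an $A$-path. The
\emph{monodromy group} is $\Mon_x(A)=\operatorname{im}\partial=\ker j$. It is countable.
We also use that every Lie algebroid has a local integration \cite[Corollary 5.1]{CF}.

\section{Developments and periods}\label{sec:dev}

In this section and the next, $G$ is an arbitrary local Lie groupoid.

\begin{definition}
A smooth path $\gamma:I\to G$ is \emph{driven} by $(a,b)$, where $a$ and $b$ are
$A$-paths over $t\circ\gamma$ and $s\circ\gamma$, if
\[ \dot\gamma(\tau)=a(\tau)^R(\gamma(\tau))+b(\tau)^L(\gamma(\tau)). \]
We then write $\gamma(0)\drive ab\gamma(1)$. We put
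\[ \Dev(g)=\bigl\{[a][b]^{-1}\bigm|1_z\drive ab g\text{ for some }z\in M\bigr\},
   \qquad \Per_x(G)=\Dev(1_x), \]
and we write $E$ for the set of arrows $g$ with $\Dev(g)\neq\emptyset$.
\end{definition}

These notions only depend on the invariant vector fields, so restricting $G$ does not
change them.

\begin{lemma}\label{lem:dev}
\begin{enumerate}[(a)]
\item If $g\drive ab g'$, then $\Dev(g')=[a]\Dev(g)[b]^{-1}$.
\item $\Per(G)$ is a normal subgroupoid, and $\Dev(g)=d\Per_{s(g)}(G)$ for every
$d\in\Dev(g)$.
\item $E$ is open, and the resulting map $D:E\to\G(A)/\Per(G)$ lifts locally to smooth
families of $A$-paths.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by concatenating and reversing driven paths.

Let $c$ be an $A$-path from $x$ to $y$. Its base path, regarded as a path of units, is
driven by $(c,c)$. By (a), $\Per_y=[c]\Per_x[c]^{-1}$. If $1_z\drive ab g$ and
$d=[a][b]^{-1}$, we get
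\[ \Dev(g)=[a]\Per_z[b]^{-1}=d\Per_{s(g)}. \]
In particular $d\Per_x=\Per_x$ for all $d\in\Per_x$. Since $1_x\in\Per_x$, this set is a
group. This proves (b).

For (c), let $1_z\drive ab g$ and extend $a,b$ to time-dependent sections
$\alpha,\beta$. The local flow of $\alpha^R+\beta^L$ along the given path maps a
neighborhood of $1_z$ diffeomorphically onto a neighborhood of $g$, and its flow lines
are driven. An arrow near $1_z$ is joined to a unit by a short path in its source fiber,
depending smoothly on the arrow. This path is driven because $G$ is right-regular near
$M$. Concatenating gives (c).
\end{proof}

An $A$-path need not integrate to a path in $G$, but its short pieces do.

\begin{lemma}\label{lem:local}
Let $h:TI^n\to A$ be a Lie algebroid morphism over $\bar h$. For $p,q\in I^n$ close to
each other there are arrows $k_h(p,q)$ from $\bar h(q)$ to $\bar h(p)$, depending
smoothly on $(p,q)$, such that $k_h(q,q)$ is a unit and the differential of
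$k_h(\cdot,q)$ is $v\mapsto h(v)^R$. For nearby $p,q,r$,
\begin{equation}\label{eq:cocycle}
k_h(p,q)\,k_h(q,r)=k_h(p,r),\qquad k_h(q,p)=k_h(p,q)^{-1}.
\end{equation}
If $\gamma$ is driven by $(a,b)$, then for $|\tau-u|$ small enough
\begin{equation}\label{eq:step}
\gamma(\tau)=k_a(\tau,u)\,\gamma(u)\,k_b(u,\tau).
\end{equation}
\end{lemma}

\begin{proof}
On $\{(p,g)\mid\bar h(p)=t(g)\}$, the vectors $(v,h(v)^R)$ form a distribution
complementary to the fibers of the projection to $I^n$. It is involutive by
\eqref{eq:brackets}, because $h$ is a morphism. Let the graph of $k_h(\cdot,q)$ be the
local integral manifold through $(q,1_{\bar h(q)})$.

By (LA), the two sides of the first identity in \eqref{eq:cocycle} solve the same
differential equation in $p$, and they agree at $p=q$. The second identity follows by
taking $r=p$. Likewise, the two sides of \eqref{eq:step} solve the same differential
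equation in $\tau$ and agree at $\tau=u$. These arguments take place in charts, and
compactness makes them uniform.
\end{proof}

\section{Periods give associators}\label{sec:lower}

We now prove the first assertion of Theorem \ref{thm:assoc}. In this section all words
have their letters in $E$, and we only allow moves between such words. We write
$\AC(E)$ for the corresponding quotient. If the letters of $w$ are invertible, $w^{-1}$
denotes the word of their inverses in reverse order.

\begin{proposition}\label{prop:phi}
There is a continuous morphism $\Phi:\G(A)\to\AC(E)$ such that
$\Phi(d)=\langle g\rangle$ whenever $d\in\Dev(g)$. Moreover, for each $g\in E$ there are
words $p,q$ such that $p^{-1},q^{-1}$ are defined and $(p,g,q)$ contracts to a unit.
\end{proposition}

\begin{proof}
For an $A$-path $a$ and a fine partition $0=\tau_0<\dots<\tau_n=1$, put
\[ w(a)=\bigl(k_a(\tau_n,\tau_{n-1}),\dots,k_a(\tau_1,\tau_0)\bigr). \]
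The letter $k_a(\tau,u)$ lies in $E$, since the class of $a$ traversed from $u$ to
$\tau$ is a development of it. By \eqref{eq:cocycle}, refining the partition expands
$w(a)$. So $\langle w(a)\rangle$ does not depend on the partition.

Let $h$ be an $A$-homotopy from $a$ to $a'$, and triangulate $I^2$ finely. Through
$k_h$, every edge path gives a word. By \eqref{eq:cocycle}, the class of this word is
unchanged when the path is pushed across a triangle or a backtrack is removed. The two
sides on which $h$ restricts to zero contribute only units. Therefore
$\langle w(a)\rangle=\langle w(a')\rangle$, and we may set
$\Phi([a])=\langle w(a)\rangle$. This takes concatenation to juxtaposition.

A partition is fine enough as soon as, on each of its intervals, the arrows
$k_a(\tau,u)$ exist and lie in a small neighborhood of a unit on which (LA) applies.
This condition is open in $a$, and the letters depend continuously on $a$. So $\Phi$ is
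continuous.

Finally, let $1_z\drive ab g$. Using \eqref{eq:step} to multiply from the inside out, we
find for a fine partition that
\[ (w(a),1_z,w(b)^{-1})\Rightarrow(g),\qquad (w(a)^{-1},g,w(b))\Rightarrow(1_z). \]
The intermediate products $k_a(\tau,u)\gamma(u)$ lie in $E$, because by (LA) they form a
driven path in $\tau$. The first relation gives $\Phi([a][b]^{-1})=\langle g\rangle$,
and the second provides $p$ and $q$.
\end{proof}

To obtain associators, we must replace an arbitrary sequence of moves by a single word
with two bracketings.

\begin{lemma}\label{lem:malcev}
If $\langle w\rangle=\langle w'\rangle$ in $\AC(E)$, there is a word $z$ with
$z\Rightarrow w$ and $z\Rightarrow w'$.
\end{lemma}

\begin{proof}
First suppose that two words $v,v'$ contract to the same letter $g$. Take $p,q$ as in
Proposition \ref{prop:phi} and consider
\[ v''=(p^{-1},p,\,v,\,q,\,p,\,v',\,q,q^{-1}). \]
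We can contract $(p,v',q)$, $(p^{-1},p)$ and then $(q,q^{-1})$ to units, absorbing each
unit into a neighboring letter. Thus $v''\Rightarrow v$. Using $(p,v,q)$ instead gives
$v''\Rightarrow v'$.

Now we induct on the number of moves from $w$ to $w'$. Suppose that $z\Rightarrow w$ and
$z\Rightarrow w_1$, and that $w'$ is one move away from $w_1$. If the move is a
contraction, then $z\Rightarrow w'$. Otherwise it replaces a letter $g$ of $w_1$ by a
pair $v'$ with product $g$. Let $v$ be the subword of $z$ that contracts to this letter,
and replace it by $v''$. The new word contracts to $w'$. It also contracts to $z$, and
hence to $w$.
\end{proof}

\begin{corollary}\label{cor:lower}
If two arrows have a common development, then some word evaluates to both. In
particular, an arrow with a development in $\Per(G)$ is an associator.
\end{corollary}

\section{Associators come from periods}\label{sec:upper}

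For the converse, we need $D$ to respect products.

\begin{definition}\label{def:tame}
A pair $(g,h)\in\UU$ is \emph{tame} if there are a pair $(g_0,h_0)$ on the axes and
$A$-paths $a,b$ such that
\[ g_0\drive a0 g,\qquad h_0\drive 0b h,\qquad g_0h_0\drive ab gh . \]
We call $G$ \emph{tame} if all pairs in $\UU$ are tame.
\end{definition}

A restriction of a tame local Lie groupoid is again tame.

\begin{lemma}\label{lem:tame}
\begin{enumerate}[(a)]
\item Every local Lie groupoid has a tame restriction.
\item If $G$ is 3-associative and bi-regular, and every component of every $\UU_x$ meets
the axes, then $G$ is tame. The last condition holds if $G$ is strongly connected or has
products connected to the axes.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(g,h)$ be close to $(1_{t(h_1)},h_1)$ for a fixed $h_1$. Join the unit to $g$
by a short path $g_\tau$ in the source fiber. It is driven by some $(a,0)$. By (LA), so
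is $g_\tau h$, and hence $(g,h)$ is tame. The other axis is symmetric. So the tame pairs
contain a neighborhood of the axes, to which we restrict.

(b) Join the axes to $(g,h)$ by a smooth path $(g_\tau,h_\tau)$ in $\UU_x$. By
bi-regularity, $g_\tau$ is driven by some $(a,0)$ and $h_\tau$ by some $(0,b)$. For $e$
near a unit, 3-associativity gives $(eg_\tau)h_\tau=e(g_\tau h_\tau)$ and
$g_\tau(h_\tau e^{-1})=(g_\tau h_\tau)e^{-1}$. Differentiating in $e$ shows that
$g_\tau h_\tau$ is driven by $(a,b)$.
\end{proof}

\begin{lemma}\label{lem:mult}
If $(g,h)$ is tame, then $gh\in E$ if and only if $g,h\in E$. In that case
$D(gh)=D(g)D(h)$.
\end{lemma}

\begin{proof}
Both statements are clear for $(g_0,h_0)$, since one of its entries is a unit. By Lemma
\ref{lem:dev}(a), membership of $E$ is constant along driven paths, and
\[ D(gh)=[a]D(g_0h_0)[b]^{-1}=[a]D(g_0)\,D(h_0)[b]^{-1}=D(g)D(h).\qedhere \]
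\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:assoc} and \ref{thm:ac}]
The first assertion of Theorem \ref{thm:assoc} is Corollary \ref{cor:lower}. Let $G$ be
tame. By Lemmas \ref{lem:dev} and \ref{lem:mult}, the words in $E$ form an open set of
words that is closed under all moves. So $\AC(E)$ is an open subspace of $\AC(G)$. Its
elements lie in the image of $\Phi$ and are therefore invertible. Conversely, if
$(w,w')$ is equivalent to a unit, then all its letters lie in $E$. Hence
$\AC(E)=\AC(G)^\times$.

By Lemma \ref{lem:mult}, there is a well-defined morphism
\[ \AC(E)\to\G(A)/\Per(G),\qquad\langle g_1,\dots,g_n\rangle\mapsto D(g_1)\cdots D(g_n). \]
It is continuous by Lemma \ref{lem:dev}(c), and it sends $\langle w(a)\rangle$ to the
class of $[a]$. By Proposition \ref{prop:phi}, $\Phi$ sends periods to units, and the
induced continuous map on $\G(A)/\Per(G)$ sends $D(g)$ to $\langle g\rangle$. So the two
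maps are inverse to each other. If $G$ is right-regular with connected source fibers,
every smooth path in a source fiber is driven, and $E=G$. This proves Theorem
\ref{thm:ac}.

If $g$ is an associator, then $\langle g\rangle$ is a unit. So $g\in E$, and its
developments are periods. By Lemma \ref{lem:dev}(b), this is the same as saying that one
of its developments $[a][b]^{-1}$ is a unit, that is, $[a]=[b]$. This proves Theorem
\ref{thm:assoc}.
\end{proof}

\begin{example}[Tameness cannot be dropped]
Give $\R$ its usual addition on the set $\min(|g|,|h|)<1/10$. This local group is tame,
and the only development of $g$ is $g$ itself. Now fix any $c\neq0$, and also define
$g\cdot h=g+h+c$ for $(g,h)$ near $(2,2)$. The developments do not change. But now
\[ \langle c\rangle=\langle-4,4+c\rangle=\langle-4,2,2\rangle=\langle0\rangle, \]
where the outer equalities come from Theorem \ref{thm:ac} for the original structure. By
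Lemma \ref{lem:malcev}, $c$ is an associator.
\end{example}

\section{Periods and monodromy}\label{sec:mono}

In this section we compute the periods from the topology of the source fibers.

Suppose that $G$ is right-regular. By \eqref{eq:brackets}, the inverse of
$\xi\mapsto\xi^R$ is a Lie algebroid morphism $T(s^{-1}(x))\to A$. So a path $c$ in
$s^{-1}(x)$ is driven by $(a_c,0)$ for a unique $A$-path $a_c$, and homotopies with
fixed endpoints give $A$-homotopies. We obtain homomorphisms
\[ \per_x:\pi_1(s^{-1}(x),1_x)\to\G(A)_x,\qquad[c]\mapsto[a_c]. \]

\begin{proposition}\label{prop:loops}
If $G$ is right-regular with connected source fibers, then $\Per(G)$ is the smallest
normal subgroupoid containing the images of all the maps $\per_x$.
\end{proposition}

\begin{proof}
Call that normal subgroupoid $P$. Clearly $P\subset\Per(G)$. For $g\in G$, choose a path
$c$ from the unit to $g$ in the source fiber. The class $D'(g)$ of $[a_c]$ in $\G(A)/P$
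does not depend on $c$.

Let $\gamma$ be driven by $(a,b)$. Fix $u$, and let $c$ be such a path to $g=\gamma(u)$.
For $\tau$ near $u$, consider the following three paths in the source fiber of
$\gamma(\tau)$:
\[ v\mapsto k_b(v,\tau),\qquad v\mapsto c(v)\,k_b(u,\tau),\qquad
   v\mapsto k_a(v,u)\,g\,k_b(u,\tau). \]
Here $v$ runs from $\tau$ to $u$, from $0$ to $1$, and from $u$ to $\tau$, respectively.
By \eqref{eq:step}, their concatenation joins the unit to $\gamma(\tau)$. By (LA), their
$A$-paths are a reversed piece of $b$, the path $a_c$, and a piece of $a$. It follows
that
\[ [a|_{[0,\tau]}]^{-1}\,D'(\gamma(\tau))\,[b|_{[0,\tau]}] \]
is locally constant in $\tau$. If both ends of $\gamma$ are units, we conclude that
$[a][b]^{-1}\in P$.
\end{proof}

\begin{corollary}\label{cor:mono}
Let $G$ be tame and right-regular. Let $c$ be a smooth path in $G_x$ from $1_x$ to $g$,
and let $\tilde g\in\G(\g_x)$ be the integral of the $\g_x$-path $a_c$. Then
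\[ g\in\Assoc_x(G)\iff\tilde g\in\Mon_x(G). \]
If the source fibers of $G$ are 1-connected, then $\Mon_x(G)=\Mon_x(A)$ and
$\AC(G)\cong\G(A)$.
\end{corollary}

\begin{proof}
The element $j(\tilde g)=[a_c]$ is a development of $g$, so the first claim is Theorem
\ref{thm:assoc}. The second follows from Proposition \ref{prop:loops} and Theorem
\ref{thm:ac}.
\end{proof}

This proves \eqref{eq:new}.

\begin{remark}
We also recover \eqref{eq:old}. For a shrunk $G$, the definition in
\cite[\S7.6]{thesis} implies that development along exponential paths is a
multiplicative map $F:G\to\G(A)$. So $F$ sends associators to units. Moreover
$F\circ\Phi$ is the identity, so $F(g)$ is the only development of $g$. By Corollary
\ref{cor:lower}, $g$ is then an associator exactly when $F(g)$ is a unit. For $g\in G_x$
this says that $\tilde g\in\ker j$.
\end{remark}

Monodromy comes from spheres. The next example shows that surfaces of any genus can
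contribute to the associators.

\begin{example}[Closed 2-forms]
Let $A=TM\oplus\R$ be the Lie algebroid of a closed 2-form $\omega$ on a connected
manifold $M$, so that $\G(\g_x)=\R$. If the base of an $A$-loop $(\dot c,\lambda)$
bounds a disk $\Delta$, its class is $j(\int\lambda\pm\int_\Delta\omega)$, with the sign
fixed by conventions. Suppose that $\Per_x(G)$ surjects onto $\pi_1(M,x)$. This holds,
for instance, if $G$ is right-regular and $t:s^{-1}(x)\to M$ is surjective on $\pi_1$.

Take a closed oriented surface $\Sigma\to M$ through $x$, and lift the standard
generators of $\pi_1(\Sigma)$ to periods. The product of their commutators is a period.
It has $\int\lambda=0$, and its base bounds the polygon of $\Sigma$. Hence
$\int_\Sigma\omega\in\Mon_x(G)$. For $M=\R^4/\Z^4$ and
$\omega=dx_1\wedge dx_2+\sqrt2\,dx_3\wedge dx_4$, the monodromy vanishes, but
$\Mon_x(G)$ is dense in $\R$ for every such $G$. Since $j(\R)$ is central, such local
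integrations exist by Corollary \ref{cor:trans} below.
\end{example}

\section{Classification of period groupoids}\label{sec:class}

In this section we prove Theorem \ref{thm:real}. Since $\G(A)$ need not be a manifold,
we build the required local groupoids out of twisted copies of one small local
integration. Three lemmas are stated first, and their proofs are given at the end of the
section.

\subsection*{Developing maps}

A \emph{framed manifold} is a manifold $X$ with submersions $s,t:X\to M$ and
isomorphisms $t^*A\cong\ker ds$ and $s^*A\cong\ker dt$, written $\xi\mapsto\xi^R$ and
$\xi\mapsto\xi^L$. We require \eqref{eq:brackets} and
$dt(\xi^R)=\rho(\xi)=ds(\xi^L)$. Driven paths make sense in $X$.

\begin{definition}
Let $N$ be an open subset of a framed manifold or of a local Lie groupoid. A
\emph{developing map} is a smooth map $\delta:N\to\G(A)$, commuting with $s$ and $t$,
such that $\delta(g')=[a]\delta(g)[b]^{-1}$ whenever $g\drive ab g'$ inside $N$.
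\end{definition}

\begin{lemma}\label{lem:tube}
Every local Lie groupoid contains a Hausdorff, bi-regular open neighborhood $H$ of $M$
with a continuous function $f:H\to[0,6)$, smooth outside $f^{-1}(0)=M$, such that:
\begin{enumerate}[(i)]
\item each source or target fiber of $H$ is an open ball, on which the positive values
of $f$ are regular and have spheres as level sets;
\item $s$ and $t$ are proper on $\{f\le c\}$ for each $c<6$.
\end{enumerate}
\end{lemma}

By Proposition \ref{prop:loops}, the local groupoid $H$ has only trivial periods. So
Lemma \ref{lem:dev} gives a developing map $D_H:H\to\G(A)$.

\begin{lemma}\label{lem:halves}
If $A$ has rank at least $2$ and $0<c<6$, then $\{f=c\}$ is the union of two closed
sets, neither of which contains a whole source or target fiber of $\{f=c\}$.
\end{lemma}

\begin{lemma}\label{lem:lift}
Let $\delta$ be a developing map on a framed manifold, with $\delta(p_0)=1_x$. Then
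there is an isomorphism of framed manifolds $\theta$, from a neighborhood of $p_0$ to a
neighborhood of $\theta(p_0)=1_x$ in $H$, such that $D_H\circ\theta=\delta$.
\end{lemma}

We will move developing maps along flows. Let $\alpha$ be a compactly supported
time-dependent section of $A$. Its flow consists of Lie algebroid automorphisms
$F^\alpha_\tau$ covering the flow $\varphi^\alpha_\tau$ of $\rho(\alpha)$; see
\cite[Appendix A]{CF}. They are defined by
$\frac d{d\tau}(F^\alpha_\tau)_*\xi=-[\alpha_\tau,(F^\alpha_\tau)_*\xi]$. Let
$\Lambda^\alpha_\tau(z)\in\G(A)$ be the class of
$u\mapsto\alpha_u(\varphi^\alpha_u(z))$, $0\le u\le\tau$. If $a$ is an $A$-path from $z$
to $z'$, then $F^\alpha_ua(v)\,dv+\alpha_u\,du$ is a Lie algebroid morphism on a
rectangle. Its boundary gives
\begin{equation}\label{eq:flow}
\Lambda^\alpha_\tau(z')\,[a]=[F^\alpha_\tau a]\,\Lambda^\alpha_\tau(z).
\end{equation}
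By \eqref{eq:brackets}, the local flow $\Psi_\tau$ of $\alpha^R+\beta^L$ satisfies
\begin{equation}\label{eq:push}
d\Psi_\tau(\xi^R)=(F^\alpha_\tau\xi)^R,\qquad d\Psi_\tau(\xi^L)=(F^\beta_\tau\xi)^L .
\end{equation}

\subsection*{Periods lie on central sections}

\begin{proposition}\label{prop:nec}
For every local Lie groupoid $G$, the set $\Per(G)$ is the union of the images of
countably many central sections.
\end{proposition}

\begin{proof}
Let $\gamma$ be a path between two units, driven by $(a,b)$. Extend $a,b$ to compactly
supported time-dependent sections $\alpha,\beta$. The flow $\Psi_\tau$ of
$\alpha^R+\beta^L$ is defined for all $\tau\in I$ on a neighborhood $N\subset H$ of
$\gamma(0)$. On $N_\tau=\Psi_\tau(N)$, put
\[ \delta_\tau(\Psi_\tau h)=\Lambda^\alpha_\tau(t(h))\,D_H(h)\,
   \Lambda^\beta_\tau(s(h))^{-1}. \]
This is a developing map by \eqref{eq:flow} and \eqref{eq:push}, and its value at an
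arrow is a development of that arrow. Since paths of units are driven by pairs $(c,c)$,
the formula $\sigma_\gamma(y)=\delta_1(1_y)$ defines a central section with values in
$\Per(G)$.

If $\gamma$ stays in $N_u$ between the times $u$ and $\tau$, then
$\delta_u=\delta_\tau$ near $\gamma(\tau)$. This follows by applying the defining
property of $\delta_u$ to nearby flow lines. By compactness we find a partition
$0=\tau_0<\dots<\tau_n=1$ and times $u_1,\dots,u_n$ with
$\gamma([\tau_{i-1},\tau_i])\subset N_{u_i}$, such that $\delta_{u_i}=\delta_{u_{i+1}}$
on a neighborhood $O_i$ of $\gamma(\tau_i)$. Here $u_0=0$ and $u_{n+1}=1$.

The conditions $\gamma'([\tau_{i-1},\tau_i])\subset N_{u_i}$ and
$\gamma'(\tau_i)\in O_i$ define a neighborhood of $\gamma$ in the compact-open topology.
Let $\gamma'$ be any driven path between units in this neighborhood. Applying the maps
$\delta_{u_i}$ in turn shows that its period is $\delta_1(\gamma'(1))$, which is a value
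of $\sigma_\gamma$. The space of continuous paths in $G$ is second countable, because
$G$ is. So countably many of these neighborhoods cover all driven paths between units.
\end{proof}

\subsection*{Construction of the local groupoid}

\begin{proof}[Proof of Theorem \ref{thm:real} in rank at least $2$]
Clearly (b) implies (a), and (a) implies (c) by Proposition \ref{prop:nec}. Assume (c).
Take any local integration of $A$, and let $H$ and $f$ be as in Lemma \ref{lem:tube}.

\emph{Step 1: twisted copies of $H$.} Fix one of the given central sections $\sigma$ and
a point $x$ in its domain. By extending an $A$-loop, choose $\alpha$ with
$\Lambda^\alpha_1(x)=\sigma(x)^{-1}$. Let $X_\tau$ be the manifold $H$ with the
following framing. We keep $s$ and $\xi^L$. We replace $t$ by
$t_\tau=(\varphi^\alpha_\tau)^{-1}\circ t$ and $\xi^R$ by $(F^\alpha_\tau\xi)^R$. The
fibers of $t_\tau$ are fibers of $t$, and $X_0=H$. By \eqref{eq:flow},
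\[ \delta_\tau(g)=\Lambda^\alpha_\tau(t_\tau(g))^{-1}D_H(g) \]
is a developing map on $X_\tau$.

By \eqref{eq:push}, the flow of $\alpha^R$ from time $\tau$ to time $\tau'$ is an
isomorphism between open parts of $X_\tau$ and $X_{\tau'}$. It takes $\delta_\tau$ to
$\delta_{\tau'}$. If $|\tau-\tau'|$ is small, Lemma \ref{lem:tube}(ii) shows that this
flow is defined on $\{f<5\}$, where it is the identity outside a compact subset of $H$
and changes $f$ by less than $1/4$. We call such a map a \emph{link}. A fine partition
of $I$ gives a finite sequence of framed manifolds
\[ H=X_0,\ X_{\tau_1},\ \dots,\ X_1,\ \dots,\ X_{\tau_1},\ X_0=H, \]
each linked to the next. We call it the \emph{chain} of $(\sigma,x)$.

\emph{Step 2: a shortcut across the chain.} Because $\sigma$ is central,
$g\mapsto\delta_1(g)\sigma(s(g))^{-1}$ is a developing map near $1_x\in X_1$. Its value
at $1_x$ is the unit. Lemma \ref{lem:lift} gives an isomorphism $\theta$ from a
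neighborhood of $1_x$ in $X_1$ to one in the first copy of $X_0$, with
\begin{equation}\label{eq:jump}
\delta_1(g)=\delta_0(\theta g)\,\sigma(s(g)).
\end{equation}

Take coordinates centered at $1_x\in X_1$. Choose a linear function $\ell$ whose
differential there is non-zero on both the source fiber and the target fiber. Let $B$ be
a small open coordinate ball. We may assume that $\bar B$ and $\theta(\bar B)$ lie in
$\{f<1/2\}$, and that $\ell$ has no critical points along any source or target fiber in
$\bar B$. We may also assume that each such fiber meets $\bar B$ in a closed ball, a
point, or not at all. This is because, near the center, the squared norm is strictly
convex along the fibers in submersion coordinates.

If a fiber meets $B$, then $\ell$ attains its maximum and minimum over the intersection
with $\bar B$ on $\partial B$, and these two values are different. In particular, put
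\[ O_{\sigma,x}=s(B\cap\{\ell>0\})\cap s(B\cap\{\ell<0\}). \]
This is a neighborhood of $x$, and for $y\in O_{\sigma,x}$ the function $\ell$ takes
both signs on $s^{-1}(y)\cap\partial B$.

\emph{Step 3: gluing.} Choose countably many pairs $(\sigma,x)$ so that the sets
$O_{\sigma,x}$ cover the domain of each given section $\sigma$. Start with a copy $Y_0$
of $H$ and list the chains of these pairs after it, using the identity as the link
between adjacent copies of $H$. We get framed manifolds $Y_0,Y_1,\dots$, each with a
developing map, and links $\theta_n$ from $Y_n$ to $Y_{n+1}$.

We glue these manifolds along regions $R$ of two kinds. Each region comes with a gluing
map $\theta_R$ and a decomposition $\partial R=K\cup K'$ into closed sets.
\begin{itemize}
\item In $Y_n$ we take the shell $R=\{1<f<2\}$ if $n$ is even, and $R=\{3<f<4\}$ if $n$
is odd, with $\theta_R=\theta_n$. We decompose both boundary levels by Lemma
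\ref{lem:halves}.
\item For each chain we take the ball $R=B$ of Step 2, with $\theta_R=\theta$,
$K=\partial B\cap\{\ell\le0\}$ and $K'=\partial B\cap\{\ell\ge0\}$.
\end{itemize}
All the sets $\bar R$ and $\theta_R(\bar R)$ are closed, and the bounds on $f$ make them
pairwise disjoint. Each $Y_n$ contains at most three of them. Remove all the sets $K$
and $\theta_R(K')$ from $\bigsqcup_nY_n$, and identify each $R$ with $\theta_R(R)$. Call
the result $G$.

The graph of the identification is closed, since for each $p\in\partial R$ we removed
$p$ or $\theta_R(p)$. So $G$ is a Hausdorff, second countable framed manifold. It
contains the neighborhood $\{f<1\}\subset Y_0$ of $M$, which provides the units.

\emph{Step 4: the fibers are connected.} Let $G'\subset G$ be the open part that comes
from the complement of all the balls $\bar B$ and $\theta(\bar B)$. Consider a source or
target fiber of $Y_n$. It is a connected manifold of dimension at least $2$. To pass to
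$G'$, we remove from it proper closed subsets of at most four disjoint spheres of
codimension one, and at most one closed ball or point disjoint from these spheres. What
remains is connected: a path can be pushed around the ball, and it can follow a collar
of each sphere to a point where crossing is allowed. The fiber also meets the shell
along which $Y_n$ is glued to $Y_{n+1}$. So all source and target fibers of $G'$ are
connected.

The surviving points of $\partial B$ and $\theta(\partial B)$ are limits of points of
$G'$ in the same fiber. If a fiber meets $B$, the intersection is connected and has a
boundary point with $\ell\neq0$, which survives on one of the two sides. So the fibers
of $G$ are connected too.

\emph{Step 5: the multiplication.} We use the following result from
\cite[\S6.1]{thesis}; see also \cite[\S5]{FM}. Suppose that a manifold has two
submersions $s,t$ onto $M$ with a common section, and that $\ker ds$ and $\ker dt$ are
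framed by the pullbacks, under $t$ and $s$, of their restrictions to $M$. If the two
resulting families of invariant vector fields are closed under brackets and commute with
each other, then they are the right- and left-invariant vector fields of a local Lie
groupoid structure.

This makes $G$ a bi-regular local Lie groupoid with algebroid $A$ and with the given
$\xi^R$ and $\xi^L$. Restrict it to be tame and 3-associative. Then keep only the
component of $(1_y,1_y)$ in each $\UU_y$. These components form an open set, which
contains the axes by Step 4. Finally, take $\VV$ small and connected. Now $G$ is
strongly connected.

\emph{Step 6: the periods.} The developing maps of the $Y_n$ agree on the shells. By
\eqref{eq:jump}, they agree modulo $P$ on the balls. So they define a map
$\bar\delta:G\to\G(A)/P$ that preserves units and satisfies
$\bar\delta(g')=[a]\bar\delta(g)[b]^{-1}$ whenever $g\drive ab g'$. Hence
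$\Per(G)\subset P$.

On $G'$ they define a developing map $\delta:G'\to\G(A)$. As the source fibers of $G'$
are connected, $\delta(g)\in\Dev(g)$ for all $g\in G'$. Let $y\in O_{\sigma,x}$ for one
of the chosen pairs. There is a path in $s^{-1}(y)$ that starts at a point $g\in G'$ of
$X_1$, enters $B$ where $\ell>0$, leaves it where $\ell<0$, and ends at a point
$g'\in G'$ of $X_0$. It is driven by some $(a,0)$, and \eqref{eq:jump} gives
\[ [a]\,\delta(g)=\delta(g')\,\sigma(y). \]
Both $[a]\delta(g)$ and $\delta(g')$ are developments of $g'$, so $\sigma(y)$ is a
period. Since $\Per(G)$ is normal, $P\subset\Per(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real} in rank $1$]
The orbits have dimension at most $1$. So the monodromy vanishes, and $\G(A)$ is a Lie
groupoid \cite{CF}.

Assume (c) with the extra condition. By multiplying central sections and conjugating
them by local bisections, we see that every element of $P$ lies on a smooth local
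section with values in $P$. Since $P$ meets a neighborhood of $M$ only in $M$, the
quotient $\G(A)/P$ is a Lie groupoid, and the quotient map is a local diffeomorphism.
Its source fiber at $x$ is covered by that of $\G(A)$, with group $P_x$. By Proposition
\ref{prop:loops} its period groupoid is $P$. This gives (b).

In view of Proposition \ref{prop:nec}, it remains to check the extra condition for
$P=\Per(G)$. Let $\xi$ be a section with $\xi(x)\neq0$. The arrows $\exp(\tau\xi)(y)$,
with $|\tau|<\eps$ and $y$ near $x$, form a neighborhood of $1_x$ in $\G(A)$. Suppose
that one of them, with $\tau\neq0$, is a period. Then the time-$\tau$ flow of
$\rho(\xi)$ fixes $y$. A non-constant periodic orbit of a vector field on $\R^n$ with
Lipschitz constant $L$ has period at least $2\pi/L$ \cite{yorke}. So $\rho(\xi)(y)=0$
if $\eps$ is small, and $\{y\}$ is an orbit.

The commuting vector fields $\xi^R$ and $\xi^L$ are then opposite at $1_y$, and hence
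along the whole integral curve of $\xi^R$ through $1_y$. Driven paths through $1_y$ stay
on this curve, so it must close up at time $\tau$. This is impossible for small $\eps$
and $y$ near $x$, because $\xi^R(1_x)\neq0$.
\end{proof}

\begin{corollary}\label{cor:trans}
Let $A$ be transitive of rank at least $2$ over a connected manifold. Let $G$ range over
all local integrations of $A$, or only over the tame, strongly connected ones.
\begin{enumerate}[(a)]
\item The groups $\Per_x(G)$ are exactly the countable normal subgroups of $\G(A)_x$
that commute with the image of $j$.
\item The groups $\Mon_x(G)$ are exactly the countable central subgroups
$\Gamma\subset\G(\g_x)$ that contain $\Mon_x(A)$ and have $j(\Gamma)$ normal in
$\G(A)_x$.
\end{enumerate}
In particular, the associative completions of the tame, strongly connected local Lie
groups with a given Lie algebra $\g$ of dimension at least $2$ are exactly the quotients
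of $\G(\g)$ by countable central subgroups.
\end{corollary}

\begin{proof}
(a) The conditions are necessary by Proposition \ref{prop:nec}. Conversely, let
$p\in\G(A)_x$ commute with the image of $j$. Choose a ball $O$ around $x$ and a smooth
family of $A$-paths $c_y$ over $O$, from $x$ to $y$. For an $A$-path $b$ over $O$ from
$y$ to $y'$, the element $[c_{y'}]^{-1}[b][c_y]$ has contractible base loop, so it lies
in the image of $j$. Hence $y\mapsto[c_y]p[c_y]^{-1}$ is a central section. Now apply
Theorem \ref{thm:real}.

(b) The group $\Mon_x(G)$ is countable because $\ker j$ and $\Per_x(G)$ are, and its
image $\Per_x(G)\cap\operatorname{im}j$ is normal. Let $u\in\Mon_x(G)$. By (a), the
commutators of $u$ with elements of $\G(\g_x)$ lie in the countable group $\ker j$. They
form a connected set, so $u$ is central. For the converse, apply (a) to $j(\Gamma)$.

The last statement follows from Theorem \ref{thm:ac}.
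\end{proof}

\subsection*{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{lem:tube}]
An exponential map identifies a neighborhood $T$ of $M$ with a neighborhood of the zero
section of $A$, in such a way that $s$ becomes the projection. Take $T$ bi-regular and
contained in $\VV$. Choose metrics on $A$ and $M$, and let $r$ be the norm on $A$.

Let $Z$ be the image of the Euler vector field under inversion. It vanishes on $M$, and
its linearization on the normal bundle of $M$ is the identity. So $Z(r^2)=2r^2+O(r^3)$
and $|ds(Z)|=O(r)$. Let $T'\subset T$ be the image under inversion of a thin closed disk
bundle. The target fibers of $T'$ are disks on which $Z$ is radial. If $T'$ is thin
enough, there is a continuous function $C$ on $M$ such that, on $T'\setminus M$,
\[ Z(r)\ge r/2,\qquad|ds(Z)|\le(C\circ s)\,r . \]

Choose a smooth function $\eps>0$ on $M$ such that $C|d\eps|\le1/20$ and
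$\{r\le7\,\eps\circ s\}$ lies in the interior of $T'$. A locally finite sum of bump
functions with small coefficients will do. Put $f=r/(\eps\circ s)$ and $H=\{f<6\}$. The
claims about $s$ are clear. Where $0<f\le7$ we have
\[ Z(\log f)\ge\tfrac12-\tfrac f{20}>0 . \]
So along each ray in a target fiber of $T'$, the function $f$ increases strictly from
$0$ to $7$ and never returns below $7$. This gives (i) for $t$. Finally, $\{f\le c\}$ is
closed in $T'$, on which $t$ is proper.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:halves}]
On $S=\{f=c\}$, the maps $s$ and $t$ are proper surjective submersions whose fibers are
spheres of positive dimension. Through each point of $S$ passes a small disk of
dimension $\dim M$ on which both maps are embeddings. Choose a locally finite family of
compact pieces of such disks whose images under $s$ cover $M$, and another one for $t$.
Their union $S_1$ is closed, and it meets every source and target fiber in a finite
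non-empty set.

The open set $S\setminus S_1$ still meets every fiber, so we can construct a second such
set $S_2$ inside it. Take a continuous function $\chi$ on $S$ that equals $1$ on $S_1$
and $-1$ on $S_2$. The sets $\{\chi\le0\}$ and $\{\chi\ge0\}$ are as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lift}]
Restrict $H$ to be tame. Near $p_0$, represent $\delta$ by a smooth family of $A$-paths
$a_p$. The words $w(a_p)$ in $H$ depend smoothly on $p$, and the product of the images
of their letters under $D_H$ is $\delta(p)$. By Theorem \ref{thm:ac}, a finite sequence
of moves turns $w(a_{p_0})$ into $(1_x)$. Each move extends smoothly to nearby $p$. For
a contraction this holds because $\UU$ is open, and for an expansion it holds because
multiplication is a submersion. We end with a smooth family of one-letter words
$\theta(p)$ with $\theta(p_0)=1_x$. By Lemma \ref{lem:mult}, $D_H\circ\theta=\delta$. In
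particular, $\theta$ commutes with $s$ and $t$.

For sections $\xi,\eta$, write $\Psi_\tau$ for the flow of $\xi^R+\eta^L$ on both
manifolds, and put $c(\tau)=\Psi_{-\tau}\theta\Psi_\tau(p)$. Since $\delta$ and $D_H$
are developing maps, $D_H(c(\tau))=\delta(p)$ for all small $\tau$. So $c$ has constant
source and constant target $y$, and it is driven by $(a,0)$ for a $\g_y$-path $a$. Since
$D_H\circ c$ is constant, the integral of $a$ is a path in the countable group
$\ker j\subset\G(\g_y)$. Hence $a=0$, and $c$ is constant.

Thus $\theta$ preserves all $\xi^R$ and $\eta^L$. It commutes with $s$ and maps
$\ker ds$ isomorphically to $\ker ds$, so it is a local diffeomorphism.
\end{proof}

\end{document}
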